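\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\rhomin}{\rho_\ast}
\newcommand{\trho}{\tilde\rho_\ast}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator\supp{supp}

\begin{document}
\title[Boundary layers in a pile-up: a short proof]{A short proof of the boundary-layer limit for a pile-up of dislocation walls at a lock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garroni, van Meurs, Peletier and Scardia identified, by a first-order $\Gamma$-expansion, the energy that governs a pile-up of dislocation walls close to a lock. We give a short and self-contained proof of their theorem. We write the limiting interaction energy as a supremum over test functions. Compactness and the lower bound then follow from one positivity inequality, and the upper bound from a trigonometric identity for a cut-off.

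The argument needs only that the potential is even and decreasing, is integrable with finite first moment, and has a non-negative Fourier transform.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Metals deform plastically through the motion of dislocations. When an obstacle blocks this motion, the dislocations accumulate in front of it, and the way they do so determines the local stress.

For a single glide plane, the equilibrium of such a pile-up was computed by Eshelby, Frank and Nabarro \cite{EFN51}. Pile-ups of vertically periodic walls of dislocations were studied by formal asymptotics in \cite{Hall11} and by $\Gamma$-convergence in \cite{GPPS13, vMMP14}. In the regime considered here, the leading-order model misses a thin layer next to the obstacle. Garroni, van Meurs, Peletier and Scardia \cite{GvMPS16} derived the energy of this layer from a continuum non-local model. Van Meurs \cite{vM21} later derived it from the discrete model, under stronger assumptions on the potential, by extending the method of \cite{GvMPS16}. We know of no other approach to the continuum result.

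In this paper we give a simpler proof of the main theorem of \cite{GvMPS16}. The walls are described by a probability measure $\mu$ on $[0,\infty)$, with energy
\begin{equation*}
E_\gamma(\mu) := \frac\gamma2 \iint V(\gamma(x-y))\,\mu(dx)\mu(dy) + \int x\,\mu(dx).
\end{equation*}
The first term is a repulsion of range $1/\gamma$, and the second pushes the walls towards the lock at $x=0$. The physical potential is $V(s) = s\coth s-\log|2\sinh s|$, and the general assumptions (V1)--(V3) on $V$ are listed in Section~\ref{sub:ass}. As $\gamma\to\infty$ the bulk of the pile-up has density
\[
\rhomin(x) := \Big(\frac1{\sqrt a}-\frac x{2a}\Big)^+ \quad (x\geq0), \qquad \text{where } a:=\int_0^\infty V .
\]

\subsection{First-order approximation of $E_\gamma$}
The boundary layer becomes visible once space is stretched by the factor $\gamma$. Set $r:=\rhomin(0)=1/\sqrt a$ and $L:=2\gamma\sqrt a$. The stretched versions of $\mu$ and $\rhomin$ are
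\[
\tilde\mu := \gamma\,(x\mapsto\gamma x)_\#\mu, \qquad \trho(x) := r\,(1-x/L)\,\chi_{[0,L]}(x),
\]
and both have mass $\gamma$. Let $\cM$ be the space of signed Radon measures on $[0,\infty)$, whose total variation need only be locally finite. The difference $\nu:=\tilde\mu-\trho$ ranges over
\[
\cA_\gamma := \{\nu\in\cM : \nu+\trho \text{ is non-negative and has mass } \gamma\},
\]
and the boundary-layer energy is
\begin{equation}\label{def:Fc}
F_\gamma(\nu) := \gamma\big(E_\gamma(\mu)-E_\gamma(\rhomin)\big), \qquad \nu\in\cA_\gamma .
\end{equation}

The limit energy lives on measures that may have infinite total variation. They belong to
\[
\cB := \{\nu\in\cM : \nu\geq -r\,dx,\ [\nu]<\infty\}, \qquad\text{where } [\nu]:=\sup_{x\in\R}|\nu|([x,x+1]).
\]
In \cite{GvMPS16} their interaction energy is defined by means of the operator and the Hilbert space
\begin{equation*}
Tf := \mathcal F^{-1}\big(\widehat V^{1/2}\widehat f\,\big), \qquad X:=\{f\in H^1(\R): x^2f\in L^2(\R)\}.
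\end{equation*}
For $\nu\in\cB$, $T\nu$ is the functional $f\mapsto\int Tf\,d\nu$ on $X$. One writes $T\nu\in L^2(\R)$ if this functional is bounded in the $L^2$-norm, and otherwise we set $\|T\nu\|_2:=\infty$.

\begin{thm}[{\cite[Theorem~1.1]{GvMPS16}}]\label{intro:thm}
Assume \textup{(V1)--(V3)}. As $\gamma\to\infty$, the $\Gamma$-limit of $F_\gamma$ in the vague topology is
\begin{equation}\label{def:F}
F(\nu) = \frac12\|T\nu\|_2^2-\int g\,d\nu, \qquad g(x):=\frac1{\sqrt a}\int_x^\infty V,
\end{equation}
with domain $\cA=\{\nu\in\cB: T\nu\in L^2(\R)\}$. Moreover, every sequence $\nu_\gamma\in\cA_\gamma$ with $\sup_\gamma F_\gamma(\nu_\gamma)<\infty$ is vaguely pre-compact.
\end{thm}

Both $F_\gamma$ and $F$ are understood to equal $+\infty$ outside their domains.

\subsection{Idea of the proof and comments}
Write $I(\mu,\nu):=\iint V(x-y)\,\mu(dx)\nu(dy)$ and $I(\nu):=I(\nu,\nu)$. In place of $\|T\nu\|_2^2$ we work with
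\begin{equation}\label{def:Q}
Q(\nu) := \sup_{\varphi\in C_c^\infty(\R)}\big\{2I(\varphi,\nu)-I(\varphi)\big\}\in[0,\infty], \qquad \nu\in\cB .
\end{equation}
The two quantities agree by a density argument (Lemma~\ref{lem:T}), and $T$ has no further role.

\emph{What is simplified.} The two hard steps of the original proof occupy its two appendices. The first is the identity $I(\nu)=\|T\nu\|_2^2$ on $\cA_\gamma$, obtained by regularising both the potential and the measure. We need only the inequality $Q\leq I$, which says that $I(\nu-\varphi)\geq0$. To prove it we move the walls slightly apart. This makes their density bounded and cannot increase their interaction energy (Lemma~\ref{lem:lower}).

The second is the approximation in energy of $\nu\in\cA$ by compactly supported functions. In \cite{GvMPS16} this passes through $L^2$, which calls for a special band-limited mollifier, a preliminary shift, and an estimate of the part that leaks to $x<0$. We use an ordinary mollifier and cut off the resulting bounded function directly. If the cut-off is $\cos\theta$, then the test function in \eqref{def:Q} built from $1-\sin\theta$ controls its energy, up to an error quadratic in the increments of $\theta$ (Lemma~\ref{lem:upper}).

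All the linear terms are handled by a single estimate (Lemma~\ref{lem:linear}).

\emph{Conditions on $V$.} Besides (V1)--(V3), it is assumed in \cite{GvMPS16} that $V$ is an increasing limit of bounded continuous functions with non-negative Fourier transform. We do not use this assumption. Furthermore, the strict positivity and the regularity in (V3) enter only in Lemma~\ref{lem:T}: if the limit is expressed through $Q$, then $\widehat V\geq0$ suffices (Theorem~\ref{thm:main}). This covers every non-zero convex potential on $(0,\infty)$ that satisfies (V1) and (V2), by P\'olya's criterion.

\emph{Origin of the ingredients.} From \cite{GvMPS16} we keep the decomposition \eqref{Fc}, the idea of bounding the local mass through the positivity of $V$, and the mass correction \eqref{recovery}. A supremum like \eqref{def:Q}, together with the density of the range of $T$, occurs there as an intermediate step in Appendix~A. The identity \eqref{IMS} is a variant of the IMS localisation formula; see \cite[Section~3.1]{CFKS87}, and \cite{LY88} for a non-local version. Describing a measure on the line by its inverse distribution function, and adding a small slope to that function, are familiar devices in discrete-to-continuum limits (cf.\ \cite{GPPS13, vMMP14}). We prove everything we need, and use no result of these works.

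\medskip
Section~\ref{sec:first} contains the proof of the $\Gamma$-convergence, and Appendix~\ref{app:T} the proof of Lemma~\ref{lem:T}.

\subsection{Assumptions and notation}\label{sub:ass}
The assumptions of Theorem~\ref{intro:thm} are the following.
\begin{itemize}
\item[(V1)] $V$ is even and non-increasing on $[0,\infty)$, where $V(0)=+\infty$ is allowed.\footnote{The convention $V(0)\geq V(0+)$ is implicit in \cite{GvMPS16}, where the physical potential has $V(0)=+\infty$. It matters only for measures with atoms, and some such convention is needed because $F_\gamma$ depends on the value $V(0)$ while $F$ does not.}
\item[(V2)] $\int_\R(1+|x|)\,|V(x)|\,dx<\infty$.
\item[(V3)] $\widehat V>0$ and $\widehat V^{1/2}\in W^{2,\infty}(\R)$.
\end{itemize}
Except in Lemma~\ref{lem:T}, we replace (V3) by the weaker condition
\begin{itemize}
\item[(V3$'$)] $\widehat V\geq0$ and $\widehat V(0)>0$.
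\end{itemize}
Then $V\geq0$ and $a>0$. By Plancherel's theorem $I$ is continuous on $L^2(\R)$, and
\begin{equation}\label{plancherel}
I(f)=\int_\R\widehat V\,|\widehat f|^2\geq0 \qquad\text{for all } f\in L^2(\R).
\end{equation}

We identify a function $f$ with the measure $f\,dx$, and extend elements of $\cM$ to $\R$ by zero. We always take $\gamma$ so large that $L\geq1$; for smaller $\gamma$ the elements of $\cA_\gamma$ have uniformly bounded total variation, so nothing is lost. The remaining notation is as follows.

\medskip
\begin{center}\small
\begin{tabular}{ll}
$\widehat f$, $\mathcal Ff$ & Fourier transform, $\widehat f(\omega)=\int_\R f(x)e^{-2\pi ix\omega}\,dx$\\
$\nu_n\weakto\nu$ & vague convergence: $\int w\,d\nu_n\to\int w\,d\nu$ for all $w\in C_c([0,\infty))$\\
$\|w\|_{W^{1,1}(J)}$ & $\int_J(|w|+|w'|)$; we always use the continuous representative of $w$\\
$\|f\|_X^2$ & $\int_\R\big((f')^2+(1+x^4)f^2\big)$\\
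$c$, $C$ & positive constants that depend only on $V$
\end{tabular}
\end{center}

\section{First-order Gamma-convergence}\label{sec:first}

Throughout this section we assume (V1), (V2) and (V3$'$).

\subsection{Preliminary results}

\emph{Expanding the energy.} For $x\in\R$ set
\[
G(x):=\int_x^\infty g = r\int_0^\infty yV(x+y)\,dy, \qquad h_\gamma(x):=\frac{G(L-x)-G(x)}L .
\]
The functions $g$ and $G$ are non-increasing and tend to $0$ at $+\infty$. On the whole of $\R$ we have
\[
\trho(y)=r\Big(1-\frac yL\Big)-r\chi_{(-\infty,0)}(y)+\frac rL\big((y-L)^+-(-y)^+\big).
\]
Since $V$ is even, convolution with $V$ multiplies affine functions by $2a$. Convolving term by term therefore gives $V*\trho=2ar-x/\gamma-g+h_\gamma$. We insert $\tilde\mu=\trho+\nu$ in $\gamma E_\gamma(\mu)=\frac12I(\tilde\mu)+\frac1\gamma\int x\,d\tilde\mu$ and use $\int d\nu=0$. Then \eqref{def:Fc} becomes
\begin{equation}\label{Fc}
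F_\gamma(\nu)=\frac12I(\nu)-\int g\,d\nu+\int h_\gamma\,d\nu, \qquad \nu\in\cA_\gamma,
\end{equation}
which is the expression for $F_\gamma$ in \cite{GvMPS16}. Each term is well defined in $(-\infty,\infty]$, because $\nu$ is a finite measure whose negative part has a bounded, compactly supported density.

\medskip
\emph{The linear terms.} Measures with $[\nu]<\infty$ act continuously on $W^{1,1}$.

\begin{lem}\label{lem:linear}
For every closed interval $J\subset\R$ of length at least $1$, bounded or not,
\begin{equation}\label{W11}
\int_J|w|\,d|\nu|\leq2[\nu]\,\|w\|_{W^{1,1}(J)} \qquad\text{for all } w\in W^{1,1}(J),\ \nu\in\cM .
\end{equation}
If $\nu_n\weakto\nu$ and $\sup_n[\nu_n]<\infty$, then $[\nu]<\infty$ and $\int w\,d\nu_n\to\int w\,d\nu$ for all $w\in W^{1,1}(0,\infty)$.
\end{lem}

\begin{proof}
Divide $J$ into closed intervals $K$ with lengths in $[\frac12,1]$. On each of them $|\nu|(K)\leq[\nu]$ and $\max_K|w|\leq2\int_K|w|+\int_K|w'|$. Summing over $K$ gives \eqref{W11}. In the second statement, $[\nu]<\infty$ because the total variation on open sets is vaguely lower semicontinuous. The convergence holds for $w\in C_c^1([0,\infty))$, and extends to $W^{1,1}(0,\infty)$ by density and \eqref{W11}.
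\end{proof}

The lemma applies to $g$, which belongs to $W^{1,1}(0,\infty)$ by (V2), and to $V*\varphi\in W^{1,1}(\R)$ for $\varphi\in C_c^\infty(\R)$. In particular, the term $I(\varphi,\nu)=\int V*\varphi\,d\nu$ in \eqref{def:Q} is well defined.

It also applies to $h_\gamma$ on $[0,L]$. Since $h_\gamma'(x)=(g(L-x)+g(x))/L$, we find
\begin{equation}\label{hc}
\int_{[0,L]}|h_\gamma|\,d|\nu|\leq\sigma_\gamma[\nu], \qquad \sigma_\gamma:=\frac4L\int_0^L(G+g).
\end{equation}
Here $\sigma_\gamma\leq C$, and $\sigma_\gamma\to0$ as $\gamma\to\infty$, because $G+g$ decreases to zero.

\medskip
\emph{The limit energy.} From now on we set
\begin{equation}\label{F:Q}
F(\nu):=\frac12Q(\nu)-\int g\,d\nu \quad\text{for }\nu\in\cB, \qquad \cA:=\{\nu\in\cB:Q(\nu)<\infty\},
\end{equation}
and $F:=+\infty$ outside $\cB$. The next lemma, proved in Appendix~\ref{app:T}, shows that under (V3) these are the functional and the domain of Theorem~\ref{intro:thm}.

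\begin{lem}\label{lem:T}
Assume \textup{(V3)} and let $\nu\in\cB$. Then $T\nu$ is a well-defined element of $X'$, and $\|T\nu\|_2^2=Q(\nu)$ in $[0,\infty]$.
\end{lem}

\subsection{Key estimates}
Lemma~\ref{lem:lower} yields compactness and the lower bound, and Lemma~\ref{lem:upper} yields the upper bound.

\begin{lem}\label{lem:lower}
Every $\nu\in\cA_\gamma$ satisfies $c[\nu]^2-C\leq Q(\nu)\leq I(\nu)$.
\end{lem}

\begin{proof}
For the first inequality, fix a non-negative $\psi\in C_c^\infty(\R)$ with $V*\psi\geq1$ on $[0,1]$, and let $\psi_x:=\psi(\cdot-x)$. Since $|\nu|=\nu+2\nu^-$ and $\nu^-$ has density at most $r$,
\[
|\nu|([x,x+1])\leq\int V*\psi_x\,d|\nu|\leq I(\psi_x,\nu)+2r\|V*\psi\|_1 .
\]
Taking $\varphi=t\psi_x$ in \eqref{def:Q} and optimising over $t\in\R$ gives $I(\psi_x,\nu)^2\leq I(\psi)\,Q(\nu)$. The first inequality follows.

For the second, we must show that $I(\nu-\varphi)\geq0$ for every $\varphi\in C_c^\infty(\R)$. Write $\nu-\varphi=\tilde\mu-f$, where $\tilde\mu:=\nu+\trho\geq0$ has mass $\gamma$, and $f:=\trho+\varphi$ is bounded with compact support. The measure $\tilde\mu$ is the image of Lebesgue measure on $(0,\gamma)$ under the non-decreasing map $\xi(s):=\inf\{x\geq0:\tilde\mu([0,x])\geq s\}$. For $\e>0$, let $\mu_\e$ be the image under $\xi_\e(s):=\xi(s)+\e s$ instead. As $\xi$ is non-decreasing,
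\[
|\xi_\e(s)-\xi_\e(t)|=|\xi(s)-\xi(t)|+\e|s-t| .
\]
This has two consequences. First, $\mu_\e$ has a density bounded by $1/\e$, which thus lies in $L^2(\R)$. Second, $I(\mu_\e)=\iint V(\xi_\e(s)-\xi_\e(t))\,ds\,dt\leq I(\tilde\mu)$ by (V1). Hence, by \eqref{plancherel},
\[
0\leq I(\mu_\e-f)\leq I(\tilde\mu)-2\int_0^\gamma(V*f)(\xi_\e(s))\,ds+I(f).
\]
Since $V*f$ is bounded and continuous, the right-hand side tends to $I(\tilde\mu-f)$ as $\e\to0$.
\end{proof}

\begin{lem}\label{lem:upper}
For every $\nu\in\cA$ there exist $f_n\in C_c^\infty(0,\infty)$ such that
\[
f_n\weakto\nu,\qquad f_n\geq-\Big(1-\frac1n\Big)r,\qquad [f_n]\leq[\nu],\qquad I(f_n)\leq Q(\nu)+\frac1n .
\]
\end{lem}

\begin{proof}
\textit{Step 1. Mollification.} Choose $\eta_n\in C_c^\infty(0,1/n)$ with $\eta_n\geq0$ and $\int\eta_n=1-1/n$, and set $u_n:=\eta_n*\nu$. The function $u_n$ is smooth and supported in $(0,\infty)$, and
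\[
\|u_n\|_\infty\leq\|\eta_n\|_\infty[\nu],\qquad u_n\geq-(1-1/n)r,\qquad [u_n]\leq[\nu].
\]
For $w\in C_c([0,\infty))$, the functions $\int w(\cdot+t)\eta_n(t)\,dt$ on $[0,\infty)$ vanish outside a fixed compact set and converge uniformly to $w$. Thus $u_n\weakto\nu$. Finally, $I(\varphi)$ is non-negative and invariant under translations of $\varphi$, so \eqref{def:Q} gives
\begin{equation}\label{moll}
2I(\varphi,u_n)=\int2I\big(\varphi(\cdot+t),\nu\big)\,\eta_n(t)\,dt\leq Q(\nu)+I(\varphi) \qquad\text{for all }\varphi\in C_c^\infty(\R).
\end{equation}

\smallskip
\textit{Step 2. Cut-off.} Fix a smooth non-decreasing function $\theta$ equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$, and let $\theta_R:=\theta(\cdot/R)$. The two functions
\[
f:=u_n\cos\theta_R, \qquad \varphi:=u_n(1-\sin\theta_R)
\]
belong to $C_c^\infty(0,\infty)$. We take $\alpha=\theta_R(x)$ and $\beta=\theta_R(y)$ in the identity
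\[
(1-\sin\alpha)+(1-\sin\beta)-(1-\sin\alpha)(1-\sin\beta)-\cos\alpha\cos\beta=1-\cos(\alpha-\beta),
\]
multiply by $V(x-y)u_n(x)u_n(y)$, and integrate. Each term on the left is absolutely integrable, since $V,f,\varphi\in L^1(\R)$ and $u_n$ is bounded. We obtain
\begin{equation}\label{IMS}
2I(\varphi,u_n)-I(\varphi)-I(f)=\iint V(x-y)\big[1-\cos(\theta_R(x)-\theta_R(y))\big]u_n(x)u_n(y)\,dx\,dy=:e_R .
\end{equation}
Together with \eqref{moll} this shows that $I(f)\leq Q(\nu)+|e_R|$.

The increment $|\theta_R(y+z)-\theta_R(y)|$ is at most $C\min\{1,|z|/R\}$. As $\theta_R$ is monotone, its integral over $y\in\R$ equals $\frac\pi2|z|$. Using $0\leq1-\cos t\leq t^2$, we conclude that
\[
|e_R|\leq C\|u_n\|_\infty^2\int_\R|z|\,V(z)\min\{1,|z|/R\}\,dz .
\]
For fixed $n$ this tends to $0$ as $R\to\infty$, by (V2) and dominated convergence. We choose $R\geq n$ with $|e_R|\leq1/n$ and set $f_n:=f$. Since $0\leq\cos\theta_R\leq1$ and $f_n=u_n$ on $[0,n]$, the other three properties pass from $u_n$ to $f_n$.
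\end{proof}

\subsection{Main result: $\Gamma$-convergence}
By Lemma~\ref{lem:T}, the following statement contains Theorem~\ref{intro:thm}.

\begin{thm}\label{thm:main}
Assume \textup{(V1)}, \textup{(V2)} and \textup{(V3$'$)}, and let $F$ and $\cA$ be given by \eqref{F:Q}. Every sequence $\nu_\gamma\in\cA_\gamma$ with $\sup_\gamma F_\gamma(\nu_\gamma)<\infty$ is vaguely pre-compact. Moreover,
\begin{subequations}
\begin{alignat}2
\label{liminf}
&\text{if }\nu_\gamma\in\cA_\gamma\text{ and }\nu_\gamma\weakto\nu,\text{ then} & \liminf_{\gamma\to\infty}F_\gamma(\nu_\gamma)&\geq F(\nu),\\
\label{limsup}
&\text{each }\nu\in\cA\text{ is the vague limit of some }\nu_\gamma\in\cA_\gamma\text{ with}\quad & \limsup_{\gamma\to\infty}F_\gamma(\nu_\gamma)&\leq F(\nu).
\end{alignat}
\end{subequations}
\end{thm}

\begin{proof}
\textbf{Compactness.} Let $\nu\in\cA_\gamma$, and note that $[\nu]\leq2\gamma<\infty$. On $(L,\infty)$ both $h_\gamma$ and $\nu$ are non-negative. Hence \eqref{Fc}, \eqref{hc} and Lemma~\ref{lem:lower}, together with \eqref{W11} for $w=g$, give
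\begin{equation}\label{coercive}
F_\gamma(\nu)\geq\frac12Q(\nu)-\int g\,d\nu-\sigma_\gamma[\nu]\geq c[\nu]^2-C[\nu]-C .
\end{equation}
An upper bound on $F_\gamma(\nu_\gamma)$ therefore bounds $[\nu_\gamma]$. The total variations of the $\nu_\gamma$ are then uniformly bounded on each compact set, which implies vague pre-compactness.

\medskip
\textbf{Lower bound.} We may assume that the lower limit in \eqref{liminf} is not $+\infty$, and pass to a subsequence that attains it and has energies bounded from above. Then $[\nu_\gamma]$ is bounded by \eqref{coercive}. The constraint $\nu_\gamma\geq-r\,dx$ passes to the limit, so $\nu\in\cB$ by Lemma~\ref{lem:linear}. For $\varphi\in C_c^\infty(\R)$, the first inequality in \eqref{coercive} and Lemma~\ref{lem:linear} yield
\[
F_\gamma(\nu_\gamma)\geq\int(V*\varphi-g)\,d\nu_\gamma-\frac12I(\varphi)-\sigma_\gamma[\nu_\gamma]
\ \longrightarrow\ I(\varphi,\nu)-\frac12I(\varphi)-\int g\,d\nu .
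\]
The supremum of the right-hand side over $\varphi$ is $F(\nu)$. This proves \eqref{liminf}, and shows in particular that $\nu\in\cA$.

\medskip
\textbf{Upper bound.} Let $\nu\in\cA$, let $f_n$ be as in Lemma~\ref{lem:upper}, and set
\begin{equation}\label{recovery}
\nu_{n,\gamma}:=f_n-\frac{m_n}\gamma\,\trho, \qquad m_n:=\int f_n .
\end{equation}
Fix $n$ and let $\gamma\to\infty$. The function $\nu_{n,\gamma}+\trho=f_n+(1-m_n/\gamma)\trho$ has integral $\gamma$. It is non-negative for large $\gamma$, because $f_n\geq-(1-1/n)r$ and $(1-m_n/\gamma)\trho\to r$ uniformly on $\supp f_n$. Thus $\nu_{n,\gamma}\in\cA_\gamma$ for large $\gamma$.

Since $\|\trho\|_\infty=r$ and $\|\trho\|_2^2\leq r\gamma$, we have $\nu_{n,\gamma}\to f_n$ uniformly and in $L^2(\R)$. For large $\gamma$ we also have $[\nu_{n,\gamma}]\leq[\nu]+1$ and $\supp\nu_{n,\gamma}\subset[0,L]$. Therefore \eqref{Fc} and \eqref{hc} give
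\[
\lim_{\gamma\to\infty}F_\gamma(\nu_{n,\gamma})=\frac12I(f_n)-\int gf_n\leq\frac12Q(\nu)+\frac1{2n}-\int gf_n .
\]
By Lemma~\ref{lem:linear}, the right-hand side tends to $F(\nu)$ as $n\to\infty$. On the set of measures with $[\,\cdot\,]\leq[\nu]+1$ the vague topology is metrisable, since it is determined by countably many test functions. A diagonal sequence $\nu_\gamma:=\nu_{n(\gamma),\gamma}$, with $n(\gamma)\to\infty$ slowly enough, then satisfies \eqref{limsup}.
\end{proof}

\appendix

\section{The limit energy in terms of the operator $T$}\label{app:T}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
If $\|f\|_X\leq1$, then
\[
2|f|\leq(1+x^2)f^2+(1+x^2)^{-1},
\]
and the right-hand side has $W^{1,1}(\R)$-norm at most $C$ by the Cauchy--Schwarz inequality. By \eqref{W11}, the map $f\mapsto\int f\,d\nu$ is therefore continuous on $X$.

Let $p:=\widehat V^{1/2}$. As $p$ is real and even, $T$ maps real functions to real functions. The Fourier transform is an isomorphism from the complexification of $X$ onto $Y:=\{v\in H^2(\R;\C):\omega v\in L^2\}$. Smooth compactly supported functions are dense in $X$ and in $Y$, by truncation and mollification. Multiplication by $p\in W^{2,\infty}(\R)$ is bounded on $Y$. Its range contains $C_c^\infty(\R;\C)$, since $p>0$ implies $1/p\in W^{2,\infty}_{\mathrm{loc}}(\R)$. Hence $T:X\to X$ is bounded with dense range. It follows that $T\nu\in X'$, and that $T(C_c^\infty(\R))$ is dense in $X$.

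The functional $\Phi(f):=2\int Tf\,d\nu-\|f\|_2^2$ is thus continuous on $X$. For $\varphi\in C_c^\infty(\R)$ we have $T^2\varphi=V*\varphi$ and $\|T\varphi\|_2^2=I(\varphi)$, so that $\Phi(T\varphi)=2I(\varphi,\nu)-I(\varphi)$. We conclude that, in $[0,\infty]$,
\[
\|T\nu\|_2^2=\sup_{f\in X}\Phi(f)=\sup_{\varphi\in C_c^\infty(\R)}\Phi(T\varphi)=Q(\nu). \qedhere
\]
\end{proof}

\end{document}
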